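# Existence and stability of the limit shape of sample clouds from tame distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper concerns random vectors which are given by a finite formula in algebraic operations, exp, log, inequalities and restricted analytic functions, latent variables being allowed. We call them tame. We prove that the basic limit assumptions of multivariate extreme value theory hold for every tame law with continuous margins. Sample clouds from the light-tailed meta distribution converge onto a limit set. The copula lies in a max-domain of attraction. Joint tails vary regularly unless they decay faster than every power, and the limits of the conditional extremes model exist in the extended space. We determine which limit sets occur; laws of power type give polyhedra. In any tame parametric family the sensitivity of the limit shape, discovered by Balkema, Embrechts and Nolde, is confined to a set of parameters of lower dimension. The proofs rest on a theorem about integration: parameter integrals of nonnegative functions definable in $\mathbb R_{\mathrm{an},\exp}$ agree with definable functions up to any prescribed relative error.

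## 1. Introduction

Take a multivariate Student vector and give it light-tailed margins by increasing transformations of the coordinates. The result is a meta distribution with a Student copula. Balkema, Embrechts and Nolde [2] showed that large samples from it, suitably scaled, fill out a deterministic set, and they computed that set. In [3] they found that the set is fragile. A change in the density which is too small to affect the coordinatewise maxima may produce a quite different shape. This leaves open whether the limit shape is a dependable feature of the models used in practice.

The question has gained weight since then. Limit sets now carry much of the theory of asymptotic independence [4, 15, 16], and statistical models are built on them [17, 28]. This work assumes that the limit set exists. The older approaches make assumptions of the same kind: the copula lies in a max-domain of attraction, joint tails vary regularly [13, 29], or conditional laws converge [10]. None of these holds for all distributions; see, for example, [20]. The known sufficient conditions, such as those in [7, 12], prescribe the asymptotic form of the distribution. That form has to be established for each model by a separate calculation, as in [9] for random scale constructions and [21] for certain vines.

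Our aim is to settle existence, shape and stability for all models which can be written down by a finite formula. We impose no condition on their asymptotic form.

The obstacle is integration. Functions given by finite formulas do not oscillate at infinity, and the theory of o-minimal structures makes this precise. But probabilities are integrals, and integration leads out of the class, as the normal distribution function (d.f.) shows [25]. Exact results on parameter integrals are available for subanalytic functions and their logarithms [5, 6]; these do not allow an unrestricted exponential in the integrand. Karpinski and Macintyre [11] approximate volumes with small absolute error, which gives no information on rare events. We prove that approximation with small *relative* error is possible, uniformly in all parameters. To our knowledge this is new. The proof adapts Rosenlicht's approach to integration in Hardy fields of finite rank [19] to germs over a non-archimedean model, where Wilkie's inequality [22] supplies the finite rank.

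Section 2 fixes the definitions and lists the results we quote. Section 3 contains the theorems and their proofs. Section 4 discusses their scope.

### Summary of notation

| Symbol | Description |
|---|---|
| $\Vert x\Vert$, $B(x,\delta)$ | the maximum norm; the open ball in this norm |
| $Z$, $F_i$ | the original vector; its marginal d.f.s |
| $X$, $E$ | the meta vector with logistic margins; its limit set |
| $Y$ | a tame vector, usually close to $X$ |
| $J$ | a definable approximation to an integral |
| $\theta\in\Theta$ | the parameter of a family of laws |

## 2. Preliminaries

### 2.1. Definitions and tame set-up

A *structure* is a collection of subsets of the spaces $\mathbb R^n$ which contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its members are *definable*, and so are functions with a definable graph. We allow the values $\pm\infty$. Anything described from definable objects by quantifiers over real variables is definable. This covers suprema, limits, derivatives and inverses. A structure is *o-minimal* if its subsets of $\mathbb R$ are finite unions of points and intervals. It is *polynomially bounded* if each definable function $\mathbb R\to\mathbb R$ is $O(t^k)$ at infinity for some $k$.

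The structure $\mathbb R_{\mathrm{an}}$ is generated by the restrictions of analytic functions to compact cubes. Fix a polynomially bounded o-minimal structure $\mathcal R\supset\mathbb R_{\mathrm{an}}$. Unless stated otherwise, "definable" refers to the structure $\mathcal R_{\exp}$ generated by $\mathcal R$ and $\exp$, which is o-minimal [24, 26]. The reader may take $\mathcal R=\mathbb R_{\mathrm{an}}$. One may also take the structure $\mathbb R_{\mathcal G}$ of multisummable series [26], which makes the normal d.f. definable because Mills' ratio is Borel summable.

We write $\mathbb R_{\mathrm{pow}}$ for the structure generated by $\mathbb R_{\mathrm{an}}$ and all real powers on $(0,\infty)$. It is polynomially bounded [14] and contained in $\mathcal R_{\exp}$.

**Definition 1.** A random vector $Z$ in $\mathbb R^d$ is *tame* if it is distributed like $\Psi(W)$, where $\Psi:\mathbb R^m\to\mathbb R^d$ is definable and $W$ has a density proportional to a definable function $f$. It is *of power type* if $f$ and $\Psi$ are definable in $\mathbb R_{\mathrm{pow}}$. A family $(Z_\theta)_{\theta\in\Theta}$ is tame if $\Theta$, $f(\theta,w)$ and $\Psi(\theta,w)$ are definable, jointly in all variables.

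**Example 1.** Tame laws are closed under definable maps, independent products, finite mixtures and conditioning on definable events. They include the Gaussian and Student laws and their skewed versions, the generalized hyperbolic laws, max-linear models, and the Clayton, Gumbel, Frank and Joe copulas. A simplified vine or a factor copula is tame as soon as its pair copulas have definable densities and conditional d.f.s. This holds for the four families just named, for Student copulas, and with $\mathcal R=\mathbb R_{\mathcal G}$ for Gaussian copulas. Student laws are of power type.

**Definition 2.** In the *tame set-up*, $Z$ is tame with continuous margins $F_i$, and the *meta vector* $X$ has coordinates
$$X_i=\log\frac{F_i(Z_i)}{1-F_i(Z_i)} .$$

So $X$ has standard logistic margins and the copula of $Z$.

### 2.2. Convergence of sample clouds

Let $Y_1,Y_2,\dots$ be independent copies of $Y$. The sample clouds $\{Y_1/r_n,\dots,Y_n/r_n\}$ *converge onto* a compact set $E$ if
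$$nP(Y/r_n\notin U)\to0,\qquad nP(Y/r_n\in B(x,\delta))\to\infty \tag{2.1}$$
for all open $U\supset E$, all $x\in E$ and all $\delta>0$. The clouds then converge to $E$ in Hausdorff distance, in probability. If $r_n\to\infty$, the limit is unchanged when $Y$ is replaced by a vector $Y'$ with $\|Y-Y'\|\le\delta\|Y\|+C_\delta$ for every $\delta>0$.

Suppose $r_n=\log n$, and let $\psi$ be continuous and positively homogeneous with $h=\max_E\psi>0$. By (2.1), $nP(\psi(Y)>c\log n)$ tends to $0$ for $c>h$ and to $\infty$ for $c<h$. Hence, as in [4],
$$-\log P(\psi(Y)>t)\sim t/h. \tag{2.2}$$

For a Student vector with $\lambda$ degrees of freedom the limit set of $X$ is
$$E_\lambda=\{x:\ |x_1|+\dots+|x_d|+\lambda\ge(\lambda+d)\|x\|\}, \tag{2.3}$$
see [2, Theorem 2.6].

Logistic margins are only a convenience. Let $G_0$ be a symmetric, continuous, strictly increasing d.f. such that $-\log(1-G_0)$ varies regularly with exponent $\kappa>0$, as in [3]. The odd increasing map which takes the logistic law to $G_0$ varies regularly with exponent $1/\kappa$. The limit set for margins $G_0$ is therefore the image of $E$ under $x_i\mapsto\operatorname{sign}(x_i)|x_i|^{1/\kappa}$.

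### 2.3. Further notation and quoted results

For elements $p,q$ of an ordered field containing $\mathbb R$, write $p\preceq q$ if $|p|\le n|q|$ for some integer $n$, and $p\prec q$ if $n|p|\le|q|$ for all integers $n$. Write $p\asymp q$ if $p\preceq q\preceq p$, and $p\sim q$ if $p-q\prec q$. If $p\asymp q\neq0$, then $p\sim cq$ for a real $c\ne0$.

Let $T$ be the theory of $\mathcal R$, with a symbol for every function definable in $\mathcal R$. The *$T$-closure* of a set is its closure under these functions. We use the following results.

**(O1)** [23] A definable function of one variable is piecewise $C^2$ and monotone, so it has one-sided limits. A definable set is a finite union of cells, each definably homeomorphic to an open cube or a point. A definable function on an open subset of $\mathbb R^p$ is $C^1$ outside a definable set of dimension less than $p$. A definable null set has dimension less than $p$. In a definable family of sets, the finite members have bounded cardinality, only finitely many homeomorphism types occur, and one can choose a point definably from each nonempty member.

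**(O2)** [26, Theorem B] In a model of the theory of $\mathcal R_{\exp}$, a subset closed under the functions of $T$, $\exp$ and $\log$ is an elementary submodel.

**(O3)** (Wilkie's inequality [22, Section 5].) Let $M\subset K$ be non-archimedean models of $T$, where $K$ is the $T$-closure of $M$ and $r$ further elements. For any positive $z_0,\dots,z_r\in K$ there are real exponents $c_j$, not all zero, and a positive $\mu\in M$ with $\prod z_j^{c_j}\asymp\mu$.

**(O4)** [14, 27] A function of one variable definable in $\mathbb R_{\mathrm{pow}}$ is eventually zero or asymptotic to $ct^\gamma$. Given finitely many such functions of $(a,y)\in\mathbb R^p\times\mathbb R$, there is a finite partition of $\mathbb R^p\times\mathbb R$ with the following property. On each piece each function is within a constant factor of some $A_0(a)|y-y_0(a)|^\gamma$, with a common centre $y_0$. The pieces, $A_0$ and $y_0$ are definable in $\mathbb R_{\mathrm{pow}}$.

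**(O5)** [1] Let $S\subset(0,\infty)^n$ be definable in $\mathbb R_{\mathrm{pow}}$. The limits of sequences $t_k^{-1}\log s_k$, with $s_k\in S$ and $t_k\to\infty$, form a finite union $L(S)$ of closed polyhedral cones.

## 3. Results

### 3.1. Preview

We ask three questions about the tame set-up.

- **(Q.1)** Do the limits postulated in multivariate extreme value theory exist?
- **(Q.2)** Which sets occur as limit shapes?
- **(Q.3)** Does the limit shape survive small changes in the parameters of a model?

The answer to (Q.1) is yes; see Theorems 3.5 and 3.6 and Corollary 3.7. Theorem 3.9 answers (Q.2) completely. By Theorem 3.10, the answer to (Q.3) is yes outside a set of parameters of lower dimension, and this exception cannot be removed.

Integrals enter twice: in the probabilities of rare events, and in the margins $F_i$ which define $X$. Neither need be definable. Both turn out to be definable up to a factor close to one. On the logistic scale such a factor displaces $X$ by a small amount, uniformly over the whole space.

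### 3.2. Approximate integration

**Theorem 3.1.** *Let $f:\mathbb R^p\times\mathbb R^m\to[0,\infty]$ be definable, and let $\varepsilon>0$. There is a definable function $J:\mathbb R^p\to[0,\infty]$ such that*
$$e^{-\varepsilon}J(a)\le\int f(a,y)\,dy\le e^{\varepsilon}J(a)\qquad\text{for all }a\in\mathbb R^p .$$

We first prove a local statement. Let $M$ be a non-archimedean model of the theory of $\mathcal R_{\exp}$, and let $y\notin M$ lie in an elementary extension. Let $N$ consist of all values $g(y)$, where $g$ is definable over $M$.

A set definable over $M$ which contains $y$ contains an interval around $y$ with endpoints in $M\cup\{\pm\infty\}$. Hence $\partial(g(y))=g'(y)$ is a well-defined derivation on $N$, with kernel $M$. If $w=g(y)\notin M$, then $g$ is strictly monotone around $y$. So every $u\in N$ has the form $k(w)$ with $k$ definable over $M$, and $\partial u/\partial w=k'(w)$.

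**Lemma 3.2.** *For every nonzero $f\in N$ there is $G\in N$ with $\partial G\sim f$.*

*Proof.* Suppose not. Since we may multiply $G$ by a real constant,
$$\text{no }G\in N\text{ satisfies }\partial G\asymp f. \tag{3.1}$$
Call a nonzero element $u\in N$ *new* if $u\asymp\mu$ holds for no $\mu\in M$.

*Step 1: a differential field of finite rank.* By (O2), $f$ lies in the last member $K$ of a finite chain $K_0\subset K_1\subset\cdots$ of the following kind. The field $K_0$ is the $T$-closure of $M\cup\{y\}$. The field $K_{j+1}$ is the $T$-closure of $K_j\cup\{b\}$, where $b\notin K_j$ equals $\exp c$ or $\log c$ for some $c\in K_j$.

The generators are independent over $M$ with respect to $T$-closure. So any function defined in $T$ over $M$ is $C^1$ near the tuple of generators. By the chain rule, $K_j$ is closed under $\partial$ once it contains the derivatives of its generators. Now $\partial y=1$, $\partial\exp c=(\exp c)\,\partial c$ and $\partial\log c=\partial c/c$. Induction gives $\partial K\subset K$.

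*Step 2: a change of variable.* Let $w\in N\setminus M$. Put $q=f/\partial w$, and let a dot denote the operator $(\partial w)^{-1}\partial$. For $a\in M$,
$$\partial\big(q\,(w-a)\big)=f\,\big(1+(w-a)\dot q/q\big).$$
By (3.1) the last factor is infinitesimal or infinite. So $\dot q\ne0$, and the element $u=u(w)=q/\dot q$ satisfies
$$w-a\sim-u\quad\text{or}\quad w-a\succ u,\qquad\text{for every }a\in M. \tag{3.2}$$
Similarly $\partial(qu)=f\,(1+\dot u)$. Hence $\dot u\sim-1$ or $\dot u\succ1$, and in both cases $|\dot u|>1/2$.

Write $u=k(w)$. On an interval around $w$ with endpoints in $M\cup\{\pm\infty\}$, both $k$ and $k'$ have constant sign, and $|k'|>1/2$. The endpoint towards which $|k|$ decreases must be finite. Call it $a$. The mean value theorem gives $|u|\ge|w-a|/2$, so by (3.2)
$$w-a\sim-u. \tag{3.3}$$
Moreover $u$ is new. Otherwise $u\sim\mu$ for some $\mu\in M$, and then $w-a+\mu\prec u$, contrary to (3.2).

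*Step 3: iteration.* If $\partial w\in K$, then $u(w)\in K$, even when $w\notin K$. Define
$$z_0=|u(y)|,\qquad z_{j+1}=|u(\log z_j)| .$$
Since $\partial\log z_j=\partial z_j/z_j$, all the $z_j$ lie in $K$. All are new. By (3.3), and by (3.2) with $a=0$, there are $a_j\in M$ such that
$$\log z_j-a_j\asymp z_{j+1},\qquad z_{j+1}\preceq\log z_j .$$
We have $z_{j+1}\succ1$, for otherwise $z_j\asymp e^{a_j}\in M$. For $j\ge1$ it follows that $z_{j+1}\preceq\log z_j\prec z_j$. Thus $z_1\succ z_2\succ\cdots\succ1$.

Apply (O3) to $K$. There are reals $c_0,\dots,c_r$, not all zero, and $\mu\in M$ with $\sum c_j\log z_j-\log\mu\preceq1$. Let $i$ be the first index with $c_i\ne0$. Then
$$\sum c_j(\log z_j-a_j)\asymp z_{i+1}\succ1 .$$
The sum on the left differs by a finite amount from $\log\mu-\sum c_ja_j\in M$. So $z_{i+1}$ is not new, a contradiction. ∎

*Proof of Theorem 3.1.* By Tonelli's theorem and induction we may take $m=1$. If $f(a,\cdot)=\infty$ on an interval, put $J(a)=\infty$. For other $a$ the function $f(a,\cdot)$ is infinite at finitely many points. So we may assume that $f$ is finite.

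Fix a real $\eta\in(0,1)$. Call a function $G$ *good at $y$* for the parameter $a$ if $G$ is $C^1$ near $y$ and
$$|G'(y)-f(a,y)|\le\eta f(a,y).$$
We claim that there are a definable family $G(b,\cdot)$ and an integer $k$ with the following property: for every $a$, some member of the family is good at all but at most $k$ points.

Suppose not. Finitely many definable families can be merged into one. By the compactness theorem there are therefore a non-archimedean elementary extension $M$ and $a\in M^p$ such that every function definable over $M$ fails to be good on an infinite set.

Take finitely many functions definable over $M$. The set where none of them is good is again infinite. Otherwise we could split the line into finitely many points and intervals, use a good function on each interval, and obtain a single function which is good outside a finite set. By compactness again there is $y\notin M$, in an elementary extension, at which no function definable over $M$ is good. But $G=0$ is good at $y$ if $f(a,y)=0$, and Lemma 3.2 provides a good function if $f(a,y)>0$. This proves the claim.

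Choose $b=b(a)$ definably. The exceptional points cut the line into at most $k+1$ intervals, and $G(b(a),\cdot)$ is nondecreasing on each. Let $J(a)$ be the sum of its increments over these intervals. Then $J$ is definable, and
$$(1-\eta)\int f(a,y)\,dy\le J(a)\le(1+\eta)\int f(a,y)\,dy .$$
Take $\eta$ small. ∎

**Corollary 3.3.** *Let $(Z_\theta)$ be a tame family, let $k\ge0$ be definable, and let $\varepsilon>0$.*

1. *The function $(s,\theta)\mapsto\mathbb E\,k(s,\theta,Z_\theta)$ is within a factor $e^\varepsilon$ of a definable function.*
2. *For a single tame $Z$ and $t\to\infty$, the function $\mathbb E\,k(t,Z)$ is eventually $0$, eventually $\infty$, or asymptotic to a positive definable function. In particular $P(Z\in A_t)/P(Z\in A'_t)$ has a limit in $[0,\infty]$ for any definable families of sets $A_t$, $A'_t$ with $P(Z\in A'_t)>0$.*
3. *If the margins are continuous, there is a definable function $Y_\theta$ of $(\theta,Z_\theta)$ with $\|X_\theta-Y_\theta\|\le\varepsilon$ almost surely.*

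*Proof.* The expectation is a quotient of two integrals to which Theorem 3.1 applies. This gives 1.

For 2, let $J_\varepsilon$ denote the approximations. By (O1), $J_1$ is eventually $0$, eventually $\infty$, or eventually finite and positive. In the last case $J_\varepsilon/J_1$ converges to a positive number. So the upper and lower limits of $\mathbb E\,k(t,Z)/J_1(t)$ are finite and positive, and their ratio is at most $e^{2\varepsilon}$ for every $\varepsilon$.

For 3, replace $F_i$ and $1-F_i$ in Definition 2 by definable approximations within a factor $e^{\varepsilon/2}$. ∎

### 3.3. Sample clouds

**Proposition 3.4.** *Let $(Y_\theta)$ be a tame family, and let $r$ be a definable slowly varying function which increases to $\infty$. Suppose $tP(\|Y_\theta\|>2r(t))\to0$ for each $\theta$. Then the limits*
$$\ell_\theta(x,\delta)=\lim_{t\to\infty}tP\big(Y_\theta/r(t)\in B(x,\delta)\big)\in[0,\infty]$$
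*exist. The sample clouds from $Y_\theta$, scaled by $r(n)$, converge onto*
$$E_\theta=\{x:\ \ell_\theta(x,\delta)>0\text{ for all }\delta>0\}.$$
*These sets are compact and star-shaped, and form a definable family.*

*Proof.* The limits exist by Corollary 3.3. Their positivity is unaffected if the probability is replaced by a definable approximation. So the family $(E_\theta)$ is definable.

Fix $\theta$ and drop it from the notation. The complement of $E$ is open and contains $\{\|x\|>2\}$. If $U\supset E$ is open, the compact set $\{\|x\|\le2\}\setminus U$ is covered by finitely many balls with $\ell=0$. This gives the first relation in (2.1).

For $c>1$, slow variation gives $r(t/c)B(x,\delta/2)\subset r(t)B(x,\delta)$ eventually. Hence $\ell(x,\delta)\ge c\,\ell(x,\delta/2)$ for every $c>1$. So $\ell(x,\delta)=\infty$ for $x\in E$, which is the second relation in (2.1).

Finally, let $0<c<1$, and define $t'\le t$ by $r(t')=cr(t)$. Then $t'\to\infty$ and $r(t)B(cx,c\delta)=r(t')B(x,\delta)$. Thus $\ell(cx,c\delta)\ge\ell(x,\delta)$. Also $0\in E$, so $E$ is star-shaped. ∎

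**Theorem 3.5.**

1. *In the tame set-up, the sample clouds from $X$, scaled by $\log n$, converge onto a compact, star-shaped, definable set $E$ whose coordinate projections are $[-1,1]$. For a tame family these sets form a definable family.*
2. *Let $Z$ be tame and unbounded, with a finite moment of some positive order. Then the sample clouds from $Z$ itself can be scaled to converge, either to a nonzero Poisson point process on $\mathbb R^d\setminus\{0\}$ or onto a compact, star-shaped, definable set other than $\{0\}$.*

*Proof.* For 1, take $Y$ from Corollary 3.3 with $\varepsilon=1$, and apply Proposition 3.4 with $r(t)=\log t$. The tail condition and the projections come from the logistic margins.

For 2, write $P(\|Z\|>s)\sim J(s)$ with $J$ definable. By (O1), $-sJ'(s)/J(s)$ has a limit $\lambda\in[0,\infty]$. The moment condition excludes $\lambda=0$. Define $r(t)$ by $J(r(t))=1/t$.

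If $\lambda=\infty$, then $r$ varies slowly and Proposition 3.4 applies. The limit set is not $\{0\}$, since $tP(\|Z\|>r(t)/2)\to\infty$.

If $\lambda<\infty$, the measures $\nu_t=tP(Z/r(t)\in\cdot)$ satisfy $\nu_t\{\|x\|>s\}\to s^{-\lambda}$. By Corollary 3.3, $\int k\,d\nu_t$ converges for every continuous semialgebraic $k\ge0$ with compact support in $\mathbb R^d\setminus\{0\}$. So $\nu_t$ converges vaguely, and no mass escapes to infinity. The clouds then converge to the Poisson process with the limiting mean measure [18, Proposition 3.21]. ∎

By cell decomposition, the boundary of a definable limit set consists of finitely many smooth pieces.

### 3.4. Exceedances

The next theorem describes the fluctuations at the edge of the cloud.

**Theorem 3.6.** *Assume the tame set-up. Let $\psi:\mathbb R^d\to\mathbb R$ be definable, Lipschitz and positively homogeneous, with $h=\max_E\psi>0$. Let $\chi:\{\psi\ge1\}\to[-1,1]^m$ be definable and uniformly continuous. Then, conditionally on $\psi(X)>t$,*
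$$\big(\psi(X)-t,\ \chi(X)\big)\Rightarrow(h\xi,\ \Xi),\qquad t\to\infty,$$
*where $\xi$ is standard exponential and independent of the random vector $\Xi$.*

*Proof.* Take $Y$ from Corollary 3.3 with $\|X-Y\|\le\varepsilon$. Then $P(\psi(Y)>t)\sim J(t)$ with $J$ definable. The function $-J'/J$ has a limit, which equals $1/h$ by (2.2). Hence
$$J(t+s)/J(t)\to e^{-s/h},\qquad s\in\mathbb R .$$

Let $C$ be the Lipschitz constant of $\psi$. The events $\{\psi(X)>t\}$ and $\{\psi(Y)>t\}$ differ only where $|\psi(Y)-t|\le C\varepsilon$. That set has probability $(O(\varepsilon)+o(1))J(t)$. Letting $\varepsilon\to0$, we find
$$P(\psi(X)>t+s)/P(\psi(X)>t)\to e^{-s/h}. \tag{3.4}$$

Let $k$ be a polynomial which is nonnegative on $[-1,1]^m$. By Corollary 3.3, $\mathbb E[k(\chi(Y))\mid\psi(Y)>t]$ converges. It differs from $\mathbb E[k(\chi(X))\mid\psi(X)>t]$ by at most $O(\varepsilon)+o(1)$ plus the modulus of continuity of $k\circ\chi$ at $\varepsilon$. Since $\varepsilon$ is arbitrary, the latter expectation converges too. By the Weierstrass theorem, the conditional law of $\chi(X)$ converges to the law of some $\Xi$.

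Apply this at the threshold $t+s$, $s\ge0$, and use (3.4):
$$\mathbb E\big[k(\chi(X))\,1\{\psi(X)-t>s\}\ \big|\ \psi(X)>t\big]\to e^{-s/h}\,\mathbb E\,k(\Xi).$$
This is the asserted joint convergence. ∎

The standard models of multivariate extremes correspond to particular choices of $\psi$ and $\chi$.

**Corollary 3.7.** *Assume the tame set-up.*

1. *The heavy-tailed meta vector $V=(2\sinh X_i)_i$ varies regularly with exponent one. In particular the copula lies in a max-domain of attraction. If no upper tail $1-F_i$ varies slowly at its endpoint, the coordinatewise maxima of $Z$ converge under affine normalization.*
2. *Let $I\subset\{1,\dots,d\}$ be nonempty, let $\omega_i>0$, and suppose $h=\max_{x\in E}\min_{i\in I}x_i/\omega_i>0$. Then $P(X_i>\omega_it,\ i\in I)$ varies regularly as a function of $e^t$, with exponent $-1/h$. Given this event, $(X_i/\omega_i-t)_{i\in I}$ converges in distribution in $[0,\infty]^I$.*
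3. *Let $\alpha_j\in\mathbb R$ and $\beta_j\ge0$. Given $X_1>t$, the excess $X_1-t$ and the residuals $(X_j-\alpha_jX_1)/X_1^{\beta_j}$, $j\ge2$, converge jointly in $[0,\infty)\times[-\infty,\infty]^{d-1}$. In the limit the excess is exponential and independent of the residuals.*
4. *If the gauge function $n_E(x)=\inf\{c>0:x\in cE\}$ is finite and Lipschitz, then the maximum of $n_E$ over a sample of size $n$ from $X$, suitably centred, has a Gumbel limit law.*

*Proof.* For 1, take $\psi(x)=\|x\|$ and $\chi_i(x)=\sinh x_i/\sinh\|x\|$. Theorem 3.6 then states that $V$ varies regularly. This places the copula in a max-domain of attraction [18, Section 5.4].

For the margins, Corollary 3.3 gives $1-F_i\sim J$ at the upper endpoint, with $J$ definable. The derivative of $-J/J'$ has a limit. If the limit is infinite, l'Hôpital's rule shows that $J$ varies slowly at the endpoint. If it is finite, von Mises' condition holds [8, Theorem 1.1.8], and $F_i$ lies in a max-domain of attraction.

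For 2, take $\psi(x)=\min_{i\in I}x_i/\omega_i$ and $\chi_i(x)=\exp(\psi(x)-x_i/\omega_i)$. For 3, take $\psi(x)=x_1$, and let $\chi_j$ be the hyperbolic tangent of the $j$th residual; it has a bounded gradient on $\{x_1\ge1\}$. Part 4 follows from (3.4) with $\psi=n_E$. ∎

Part 2 is the assumption of Ledford and Tawn [13], in the form along rays proposed in [29]. The expression for $h$ is due to [15, 16]; what is added here is that the regular variation always holds. If $h=0$, then (2.1) shows that the joint tail decays faster than every power of $e^t$. Part 3 is the convergence assumed by Heffernan and Tawn [10]. As usual, the limit of the residuals depends on the norming constants, and it may be degenerate or have mass at infinity.

### 3.5. Shapes

For laws of power type we need a cruder approximation which stays inside $\mathbb R_{\mathrm{pow}}$.

**Lemma 3.8.** *Let $f(a,y)\ge0$ be definable in $\mathbb R_{\mathrm{pow}}$. There are functions $A$ with values in $[0,\infty]$ and $D$ with values in $[1,\infty)$, both definable in $\mathbb R_{\mathrm{pow}}$, such that for every $\delta>0$*
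$$A(a)\le\int f(a,y)\,dy\le C_\delta A(a)D(a)^\delta .$$

*Proof.* Integrate one variable at a time, starting from $A=f$ and $D=1$. Given $A(a,y)$ and $D(a,y)$ with $y\in\mathbb R$, we need $A'$ and $D'$ such that $A'\le\int A\,dy$ and $\int AD^\delta dy\le C_\delta A'D'^\delta$ for small $\delta$.

If $A(a,\cdot)=\infty$ on an interval, put $A'(a)=\infty$. Otherwise use (O4) and (O1) to split $\{0<A<\infty\}$ into finitely many pieces, ignoring finitely many $y$ for each $a$. On each piece $s=|y-y_0(a)|$ runs through an interval $(s_0(a),s_1(a))$. There $A$ and $D$ are within constant factors of $A_0(a)s^{\gamma-1}$ and $D_0(a)s^\beta$. Up to a constant factor in $A'$, the following choices work on such a piece.

| Case | $A'/A_0$ | $D'$ |
|---|---|---|
| $0<s_0<s_1\le2s_0$ | $s_0^{\gamma-1}(s_1-s_0)$ | $1+D_0s_0^\beta$ |
| $0<2s_0<s_1<\infty$ | $\max(s_0^\gamma,s_1^\gamma)$ | $(s_1/s_0)(1+D_0s_0^\beta+D_0s_1^\beta)$ |
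| $s_0=0$, $s_1<\infty$, $\gamma>0$ | $s_1^\gamma$ | $1+D_0s_1^\beta$ |
| $s_0>0$, $s_1=\infty$, $\gamma<0$ | $s_0^\gamma$ | $1+D_0s_0^\beta$ |

The second line uses $\log x\le C_\delta x^\delta$. In all remaining cases $\int A\,dy=\infty$, and we put $A'=\infty$. Finally add the $A'$, and add the $D'$, over the pieces. ∎

**Theorem 3.9.** *A set $E\subset\mathbb R^d$ is the limit set of $X$ for some $Z$ in the tame set-up if and only if it is compact, star-shaped and definable, with coordinate projections $[-1,1]$. The vector $Z$ can be taken of power type if and only if, in addition, $E$ is a finite union of convex polytopes.*

*Proof.* The first conditions are necessary by Theorem 3.5. Let $Z$ be of power type. We show that $E$ is polyhedral.

Put $\rho(z)=1/z$ if the upper endpoint $z_+$ of $Z_i$ is infinite, and $\rho(z)=z_+-z$ otherwise. By Lemma 3.8 and (O4), $\log(1-F_i(z))\sim\lambda\log\rho(z)$ at $z_+$, for some $\lambda>0$. The lower tail behaves in the same way. Let $V_i>0$ be the function of $Z_i$ which equals $\rho^{-\lambda}$ near the upper endpoint, the corresponding positive power of the distance near the lower endpoint, and $1$ elsewhere.

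Then $V$ is of power type, and $Y=\log V$ satisfies $\|X-Y\|\le\delta\|X\|+C_\delta$ for all $\delta>0$. So $Y$ has limit set $E$, and Proposition 3.4 describes this set by the limits $\ell$ for $Y$.

Apply Lemma 3.8 to $P(a_i<V_i<b_i\text{ for all }i)$, with $a,b\in(0,\infty)^d$. Let $S$ be the set of points $(a,b,A(a,b))$ with $A(a,b)>0$. We claim that
$$E=\{x:\ (x,x,\gamma)\in L(S)\text{ for some }\gamma\in[-1,0]\}. \tag{3.5}$$

Let $x\in E$ and $\delta>0$. Along the curve $a_i=t^{x_i-\delta}$, $b_i=t^{x_i+\delta}$, the probability is eventually at least $1/t$. By (O4), $D$ grows at most like a power of $t$ along this curve, and $A\sim ct^\gamma$. Hence $\gamma\in[-1,0]$, and $((x_i-\delta)_i,(x_i+\delta)_i,\gamma)\in L(S)$. Let $\delta\to0$ and use that $L(S)$ is closed.

Conversely, let $(x,x,\gamma)\in L(S)$ with $\gamma\ge-1$. There is a sequence $t_k\to\infty$ such that, for each $\delta>0$,
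$$P(Y/t_k\in B(x,\delta))\ge e^{-t_k(1+o(1))}.$$
Put $t'_k=(1+\eta)t_k$, where $\eta>0$ and $\eta\|x\|\le\delta$. Then $e^{t_k'}P(Y/t'_k\in B(x,2\delta))\to\infty$. The limit $\ell(x,2\delta)$ exists, so it is infinite. Thus $x\in E$.

This proves (3.5). By (O5), $E$ is a finite union of convex polytopes.

For sufficiency, let $E$ be compact, star-shaped and definable, with projections $[-1,1]$. Write $E$ as a finite union of cells, and mix the images of uniform laws on cubes. This gives a tame vector $W$ with support $E$. Let $\xi,\xi_1,\xi_2,\dots$ be standard exponential and $U$ uniform on $(1,2)^d$, all independent of each other and of $W$. Put $Z=\xi W+\log U$.

The vector $Z$ is tame and has continuous margins. Its clouds, scaled by $\log n$, converge onto $\bigcup_{0\le c\le1}cE=E$. By (2.2), $\log(F_i(z)/(1-F_i(z)))\sim z$ as $z\to\pm\infty$. So $X$ has the same limit set.

If $E$ is a finite union of polytopes, choose one of them at random, with vertices $x^j$, and put $Z=\sum_j\xi_jx^j+\log U$. The clouds from $(\xi_j)$ converge onto the simplex $\{s_j\ge0,\ \sum s_j\le1\}$. Since $E$ is star-shaped, the clouds from $Z$, and hence those from $X$, converge onto $E$. The vector $(e^{Z_i})_i$ has the same copula and is of power type. ∎

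That limit sets are star-shaped goes back to [12]. The theorem shows that the flat faces of the Student limit set (2.3) are no accident: every model of power type has them.

### 3.6. Parametric families

**Theorem 3.10.** *Let $(Z_\theta)$ be a tame family with continuous margins, where $\Theta\subset\mathbb R^p$ is open. The limit sets $E_\theta$ fall into finitely many homeomorphism types. Moreover there is a definable set $\Theta_0$ of dimension less than $p$ such that, for every $\theta\in\Theta\setminus\Theta_0$:*

1. *for every sequence $\theta_n\to\theta$, the $n$-point clouds from $X_{\theta_n}$, scaled by $\log n$, converge onto $E_\theta$;*
2. *the map $\theta'\mapsto E_{\theta'}$ is continuous at $\theta$ in Hausdorff distance.*

*Proof.* The first assertion follows from Theorem 3.5 and (O1). Take $Y_\theta$ with $\|X_\theta-Y_\theta\|\le1$, and put
$$\pi(\theta,t;x,\delta)=tP(Y_\theta/\log t\in B(x,\delta)).$$
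Let $J$ be a definable approximation to $\pi$ within a factor two. Call $\theta$ *regular* if the following hold as $(\theta',t)\to(\theta,\infty)$:

- for each $x\in E_\theta$ and each $\delta>0$, $\pi(\theta',t;x,\delta)\to\infty$;
- for each $x\notin E_\theta$ there is $\delta>0$ such that $\pi(\theta',t;x,\delta)\to0$.

Replacing $\pi$ by $J$ does not change this notion. So the set $\Theta_0$ of parameters which are not regular is definable. It suffices to show that it is null.

Fix a ball $B(x,\delta)$ with rational centre and radius. Put $g=J/(1+J)$ and $g_\infty(\theta)=\lim_{t\to\infty}g(\theta,t)$. For $k\ge1$ let
$$t_k(\theta)=\inf\{t\ge2:\ |g(\theta,s)-g_\infty(\theta)|\le1/k\text{ for all }s\ge t\}.$$
The functions $g_\infty,t_1,t_2,\dots$ are definable. So all of them are continuous at almost every $\theta$. At such a point $g(\theta',t)\to g_\infty(\theta)$ as $(\theta',t)\to(\theta,\infty)$.

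For almost every $\theta$ this holds for all rational balls at once, and such a $\theta$ is regular. Indeed, a ball around a point of $E_\theta$ contains a rational ball with $\ell_\theta=\infty$, and a point outside $E_\theta$ lies in a rational ball with $\ell_\theta=0$.

Let $\theta$ be regular and $\theta_n\to\theta$. The logistic margins give $nP(\|Y_{\theta_n}\|>2\log n)\to0$. The covering argument in Proposition 3.4 now yields (2.1) for the triangular array. This proves 1.

For 2, let $\theta_k\to\theta$. Choose $n_1<n_2<\cdots$ such that the scaled $n_k$-point cloud from $X_{\theta_k}$ is within $1/k$ of $E_{\theta_k}$ with probability at least $1/2$. By 1 these clouds converge to $E_\theta$ in probability. Hence $E_{\theta_k}\to E_\theta$. ∎

The theorem may be applied again within each cell of $\Theta_0$. So $\Theta$ splits into finitely many pieces, on each of which the limit shape is stable.

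**Example 2.** The exceptional set is needed. For $\sigma\ne0$ take the density proportional to $(1+\sigma^2\sum z_i^2)^{-(d+\sigma^{-2})/2}$, and for $\sigma=0$ the standard Gaussian density. This is a tame family, and the laws depend continuously on $\sigma$. For $\sigma\ne0$ the limit set is (2.3) with $\lambda=\sigma^{-2}$. It tends to the cube $[-1,1]^d$ as $\sigma\to0$. For $\sigma=0$ the coordinates are independent, and the limit set is $\{\sum|x_i|\le1\}$.

## 4. Discussion

The examples of [3] show that the Poisson limit of a heavy-tailed law does not determine the limit shape of its meta distribution. Tameness does not alter this. Restrict a spherical Student density to the definable set where $\min_i|z_i|\ge\|z\|/\log(e+\|z\|)$. The Poisson limit stays the same up to a constant factor, while the limit set shrinks to the diagonals of the cube. What tameness gives is that both limits exist, and that within a given finite-dimensional model the limit shape can jump only on a set of lower dimension. Away from that set, any consistent estimator of the parameter yields a consistent estimator of the shape.

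Some restriction on the formulas is necessary. The analytic density proportional to $(2+\sin\log z)/z^2$ on $(1,\infty)$ has a tail which does not vary regularly, so the unrestricted sine cannot be admitted. Lattice laws, infinite series and general max-stable laws are also not covered by Definition 1.

Two questions remain open. First, our results assert that limits exist and describe their form, but they give no procedure for computing them. For laws of power type, (3.5) reduces the computation to a problem in tropical geometry. Second, a bound on the relative error does not survive subtraction. So we do not know whether tame laws also satisfy the second-order conditions used in statistical theory. That would call for control of integrals of definable functions which change sign.
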